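\documentclass[12pt,oneside,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
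\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Euclidean subrings with no multiplicative norms]{Euclidean subrings of $\Q(x)$ and $\overline{\Q}$ with no multiplicative norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated domain of Krull dimension at least two, and every polynomial ring in at least two variables over a field, has a Euclidean localization with no multiplicative Euclidean norm.  This holds even if the norm may take values in any well-founded monoid with a compatible partial order.  We also give an example consisting of algebraic numbers.

For finitely generated domains the bound on the dimension is best possible, assuming the generalized Riemann hypothesis in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

We will work with the following broad notion of division with remainder.

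\begin{definition}
Let $R$ be an integral domain, and let $(W,\leq)$ be a partially ordered set that is \emph{well-founded}, meaning that it has no infinite strictly decreasing sequence.  A map $\varphi\colon R-\{0\}\to W$ is a \emph{Euclidean norm} if, whenever $a,b\in R$ with $b\neq 0$ and $b\nmid a$, some $q\in R$ satisfies
\[
\varphi(a-qb)<\varphi(b).
\]
We call $R$ a \emph{Euclidean domain} if it has a Euclidean norm with $W=\N$.
\end{definition}

Suppose that $W$ is also a monoid, and that its order is \emph{compatible}: $u\leq v$ implies $uw\leq vw$.  A norm is then \emph{multiplicative} if $\varphi(ab)=\varphi(a)\varphi(b)$ for all nonzero $a$ and $b$.  The familiar Euclidean domains have such norms, and it was long asked whether they all do (see \cite{Lemmermeyer} and \cite[Section 1]{CNT}).  Conidis, Nielsen, and Tombs \cite{CNT} constructed a Euclidean domain with no multiplicative norm to $\N$.  Dastrup and Nielsen \cite[Theorem 1.4]{DN} then constructed one with no multiplicative norm to any compatibly well-ordered monoid.  Answering a question of Elliott, they also ruled out norms to well-ordered sets that satisfy only
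\begin{equation}\label{Eq:Monotone}
\varphi(a)<\varphi(b)\Longrightarrow \varphi(ac)\leq \varphi(bc)\quad\text{for all $a,b,c\in R-\{0\}$};
\end{equation}
see \cite[Theorem 4.4]{DN}.  We call a Euclidean norm \emph{monotone} if it satisfies \eqref{Eq:Monotone}.  Every multiplicative norm is monotone.

The rings in \cite{CNT} and \cite{DN} are built by adjoining infinitely many indeterminates to a field of characteristic zero.  Also, the argument in \cite{DN} compares each prime with a prime of least norm, so it needs $W$ to be totally ordered.  Can the same phenomenon occur inside the fields usually met in arithmetic and geometry?  Can it occur in positive characteristic?  Does it survive if partial orders are allowed?  The answer to each question is yes.

\begin{thm}\label{Thm:Main}
Let $D$ be either
\begin{itemize}
\item[\textup{(1)}] a domain that is finitely generated as a ring and has Krull dimension at least two, or
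\item[\textup{(2)}] a polynomial ring $k[x_1,\ldots,x_n]$, with $n\geq 2$, over an arbitrary field $k$.
\end{itemize}
Then $D$ has a localization that is a Euclidean domain, but has no monotone Euclidean norm to any well-founded partially ordered set.  In particular, this localization has no multiplicative Euclidean norm.
\end{thm}

Thus there are examples among the localizations of $\Z[x]$, of $\F_2[x,y]$, and of $\mathbb{C}[x,y]$.  If the fraction field need not be finitely generated, then no transcendental element is required.

\begin{thm}\label{Thm:Algebraic}
There is a subring of $\overline{\Q}$ that is a Euclidean domain, but has no monotone Euclidean norm to any well-founded partially ordered set.
\end{thm}

A theorem of Lenstra \cite{Lenstra} implies that neither result can be pushed down to global fields.  This gives the following classification.

\begin{cor}\label{Cor:Classification}
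Let $K$ be a finitely generated field.  If $K$ is a number field, assume the generalized Riemann hypothesis \textup{(GRH)}.  Then $K$ is the fraction field of a Euclidean domain with no multiplicative Euclidean norm if and only if $K$ is neither finite nor global.
\end{cor}

We have not been able to remove GRH from this corollary.  Theorems \ref{Thm:Main} and \ref{Thm:Algebraic} are unconditional.

Three ideas in our proofs come from \cite{CNT} and \cite{DN}: forcing division by inverting suitably generic remainders, obstructing multiplicativity with a residue class modulo the square of a prime, and using a norm that grows faster than linearly in the exponents of primes.  The obstruction itself is different from theirs, and we must find our generic elements without adjoining indeterminates.

Section \ref{Section:UFD} produces primes with prescribed behavior modulo other primes.  In Section \ref{Section:Main} we describe the obstruction and prove Theorem \ref{Thm:Main}.  Section \ref{Section:Algebraic} proves Theorem \ref{Thm:Algebraic}, and Section \ref{Section:Sharp} discusses sharpness.  Rings are commutative and unital, $R^{\times}$ is the unit group of $R$, and $0\in \N$.  Elements of a UFD are \emph{coprime} if they have no common prime factor.

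\section{UFDs and free primes}\label{Section:UFD}

In this section $P$ denotes either $\Z[x_1,\ldots,x_n]$ with $n\geq 1$, or $k[x_1,\ldots,x_n]$ with $k$ a field and $n\geq 2$.  For nonzero $G\in P$, write $P_G:=P[1/G]$.

\begin{definition}
A UFD $D$ is \emph{standard} if one of the following holds.
\begin{itemize}
\item[(1)] $P$ is countable and $D=P_G[w]$, where the minimal polynomial of $w$ over the fraction field of $P$ has coefficients in $P_G$ and discriminant in $P_G^{\times}$.
\item[(2)] $P$ is uncountable and $D=P$.
\end{itemize}
\end{definition}

\begin{lemma}\label{Lemma:Standard}
Each ring $D$ in Theorem \ref{Thm:Main} has a standard localization.
\end{lemma}
\begin{proof}
The polynomial rings are already standard.  Let $D$ be finitely generated.  Its fraction field $K$ has transcendence degree $\dim D-1\geq 1$ over $\Q$, or $\dim D\geq 2$ over a finite prime field.  Prime fields are perfect, so $D$ contains a separating transcendence basis.  This basis generates a subring $P$ of the required form.  Choose $w\in D$ generating $K$ over the fraction field of $P$.  For a suitable $G$ we have $D[1/G]=P_G[w]$, and the conditions on the minimal polynomial hold.

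This ring is \'etale over $P_G$, hence regular, so its divisor class group is its Picard group.  By Roquette's theorem, the Picard group of a normal scheme of finite type over $\Z$ is finitely generated (see \cite[Proposition 6.1]{GJRW}).  Every nonzero ideal of $P_G[w]$ contains a nonzero element of $P$.  Replacing $G$ by a suitable multiple therefore kills the class group and yields a UFD.
\end{proof}

For the rest of this section, fix a standard ring $D$.  A set is \emph{small} if its cardinality is less than $|D|$; for countable $D$ this means finite.  The ring $D$ is Jacobson, and its maximal ideals have height at least two.  Consequently, if $\pi$ is a prime and $\pi\nmid g$, then infinitely many maximal ideals contain $\pi$ but not $g$.

The derivation $\partial:=\partial/\partial x_n$ extends to $D$, by the condition on the discriminant, and hence to all localizations of $D$.  Call a prime $\pi$ \emph{transverse} if $\pi\nmid \partial\pi$.

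Our supply of primes comes from the Schinzel hypothesis for polynomials, proved by Bodin, D\`ebes, and Najib.  We use the following case of \cite[Theorem 1.1]{BDN}.  Regard $P$ as a polynomial ring over $\Z$, or over $k[x_1]$, in the remaining variables.  Let $\Phi\in P[Y]$ be irreducible, of positive degree in $Y$.  Then for all large $d$, among the $M\in P$ of degree at most $d$ in each remaining variable, those with $\Phi(M)$ irreducible in $P$ are Zariski dense.

\begin{lemma}\label{Lemma:Dirichlet}
Assume $D$ is countable.  If $c,m\in D$ are coprime and $m\neq 0$, then there are infinitely many pairwise nonassociate transverse primes $f\equiv c\pmod{m}$.
\end{lemma}
\begin{proof}
Let $K/E$ be the extension of fraction fields of $D$ and $P$, and let $\Nm$ be its norm.  The extension is separable, and $D$ is free over $P_G$.  For all but finitely many $\lambda\in P$, the element $c/m+\lambda w$ generates $K$ over $E$.  After changing $c$ by a multiple of $m$, we may thus assume that $K=E(c/m)$.  Then $\Nm(c+mY)\in P_G[Y]$ is irreducible and separable over $E$.

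This polynomial is also primitive.  Suppose a prime $\rho$ of $P_G$ divides it.  Multiplication by $c+mY$ on $D[Y]$ then has determinant zero modulo $\rho$, so $\rho\mid (c+mY)g$ for some $g\in D[Y]$ with $\rho\nmid g$.  As $c$ and $m$ are coprime, this contradicts Gauss's lemma over $D$.  Multiplying $\Nm(c+mY)$ by a unit of $P_G$, we obtain an irreducible $\Phi\in P[Y]$.

For $M\in P$ we have $\partial(\Phi(M))=(\partial\Phi)(M)+\Phi'(M)\,\partial M$, where $\partial\Phi$ is formed coefficientwise.  This does not vanish identically in the coefficients of $M$.  Otherwise, taking $M=\alpha+\beta x_n$ with $\alpha,\beta$ indeterminates and substituting $\alpha=Y-\beta x_n$ would give $\partial\Phi+\beta\Phi'=0$, whereas $\Phi'\neq 0$.  So for each large $d$ the quoted theorem gives an $M$ of degree exactly $d$ in $x_n$ such that $\nu:=\Phi(M)$ is irreducible in $P$ and $\partial\nu\neq 0$.  For large $d$ we have $\deg_{x_n}\nu\geq d>\deg_{x_n}G$, so $\nu$ is prime in $P_G$.

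Put $f:=c+mM$.  Its norm is associate to $\nu$ in $P_G$, so $f$ is irreducible, hence prime.  Also $f\mid \nu$.  If $f\mid \partial f$, then $f\mid\partial \nu$, and taking norms gives $\nu\mid \partial\nu$ in $P_G$, hence in $P$.  This is impossible by degrees, so $f$ is transverse.  Letting $d$ grow gives infinitely many nonassociate primes.
\end{proof}

Given a prime $\pi$, let $D_{\pi}$ be the localization at $(\pi)$, with residue field $\kappa(\pi)$.  Congruences modulo powers of $\pi$ between fractions are taken in $D_{\pi}$.  Define a homomorphism
\[
\chi_{\pi}\colon D_{\pi}^{\times}\to (\kappa(\pi),+),\qquad r\mapsto \partial r/r \bmod \pi.
\]
Note that $\chi_{\pi}(r)$ depends only on $r$ modulo $\pi^2$.

For $\Theta\subseteq D-\{0\}$, let $\gen{\Theta}_{\pi}$ be the subgroup of $D_{\pi}^{\times}$ generated by $D^{\times}$ and the members of $\Theta$ not divisible by $\pi$.  We say that $f\in D$ is \emph{free at $\pi$ over $\Theta$} if $\pi\nmid f$ and no power $f^i$ with $i\neq 0$ is congruent modulo $\pi$ to an element of $\gen{\Theta}_{\pi}$.

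\begin{lemma}\label{Lemma:OnePrime}
Let $\Sigma$ be a small set of pairwise nonassociate primes, let $\Theta\subseteq D-\{0\}$ be small, and let $c,m\in D$ be coprime with $m\neq 0$.  There is a transverse prime $f\equiv c\pmod{m}$, associate to no member of $\Sigma$, with the following properties.
\begin{itemize}
\item[\textup{(1)}] If $\pi\in\Sigma$ and $\pi\nmid m$, then $f$ is free at $\pi$ over $\Theta$.
\item[\textup{(2)}] If $D$ is uncountable, $\pi\in \Sigma$ is transverse, and $\pi^2\nmid m$, then $\chi_{\pi}(f)\neq 0$ and $\Z\chi_{\pi}(f)\cap \chi_{\pi}(\gen{\Theta}_{\pi})=\{0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Case 1}: $D$ is countable.  For each $\pi\in\Sigma$ not dividing $m$, choose two distinct maximal ideals $\fm_{\pi}$ and $\fm_{\pi}'$ containing $\pi$.  Choose them to avoid $m$, the other members of $\Sigma$, and the members of $\Theta$ not divisible by $\pi$.  The Chinese remainder theorem gives $c'\equiv c\pmod{m}$ lying in each $\fm_{\pi}$ and in no $\fm_{\pi}'$.  Then $c'$ is coprime to the product $m'$ of $m$ and these primes $\pi$.  By Lemma \ref{Lemma:Dirichlet}, there is a transverse prime $f\equiv c'\pmod{m'}$ associate to no member of $\Sigma$.  The image of $f$ in the local domain $(D/(\pi))_{\fm_{\pi}}$ is a nonzero nonunit, while $\gen{\Theta}_{\pi}$ maps to units.  This proves (1).
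\medskip

\emph{Case 2}: $D=k[x_1,\ldots,x_n]$ is uncountable.  The coefficients of $c$, $m$, and the members of $\Sigma\cup\Theta$ generate a small subfield $k_0$ of $k$.  Choose $\lambda_0,\ldots,\lambda_n\in k$ algebraically independent over $k_0$, and put
\[
f:=c+m(\lambda_0+\lambda_1x_1+\cdots+\lambda_nx_n).
\]
The graph of $c/m$ over $\{m\neq 0\}$ is a smooth, geometrically integral $k_0$-variety of dimension at least two in affine $(n+1)$-space.  By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, its generic hyperplane section is geometrically integral.  Thus $f$ is prime in $D[1/m]$.  Being coprime to $m$, it is prime in $D$.  If $f\mid\partial f$, then $\partial f=0$.  Comparing coefficients of $\lambda_0$ and $\lambda_n$ gives $\partial m=\partial(mx_n)=0$, so $m=0$, which is false.  Hence $f$ is transverse.

Fix $\pi\in \Sigma$, and let $\kappa_0\subseteq \kappa(\pi)$ be the fraction field of $k_0[x_1,\ldots,x_n]/(\pi)$.  The fields $k$ and $\kappa_0$ are linearly disjoint over $k_0$.  So the $\lambda_j$ are algebraically independent over $\kappa_0$, and $k\cap \kappa_0[\lambda]=k_0[\lambda]$, where $\lambda=(\lambda_0,\ldots,\lambda_n)$.  Using bars for residues, $\bar f\in \kappa_0[\lambda]$ is nonzero, since $\bar c$ and $\bar m$ are not both zero.  Thus $f$ is not associate to $\pi$.

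The image of $\gen{\Theta}_{\pi}$ lies in $k^{\times}\kappa_0^{\times}$.  Suppose that $\bar m\neq 0$ and $\bar f^{\,i}=\alpha\gamma$, with $i>0$, $\alpha\in k^{\times}$, and $\gamma\in\kappa_0^{\times}$.  Then $\bar f^{\,i}/\gamma\in k_0[\lambda]$.  Dividing its coefficient of $\lambda_j^i$ by its coefficient of $\lambda_0^i$ shows that $\bar x_j^{\,i}\in k_0$ for each $j\geq 1$.  But $\kappa_0$ has transcendence degree $n-1\geq 1$ over $k_0$.  This proves (1).

Since $\chi_{\pi}(\gen{\Theta}_{\pi})\subseteq\kappa_0$, for (2) it suffices to show that $\chi_{\pi}(f)\notin\kappa_0$.  Suppose $\overline{\partial f}=\xi\bar f$ with $\xi\in\kappa_0$.  The coefficients of $\lambda_0$ and $\lambda_n$ give $\overline{\partial m}=\xi\bar m$ and $\overline{\partial(mx_n)}=\xi\bar m\bar x_n$.  Therefore $\pi$ divides both $m$ and $\partial m$.  For transverse $\pi$ this forces $\pi^2\mid m$.
\end{proof}

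The next lemma says that a small set never fills up a residue ring.

\begin{lemma}\label{Lemma:Room}
Let $\pi$ be a prime, and let $\Theta\subseteq D-\{0\}$ be small.  Some $t\in D-(\pi)$ is congruent modulo $\pi$ to no element of $\gen{\Theta}_{\pi}$.  If $\pi$ is transverse, then some $t\in D-(\pi)$ satisfies $\chi_{\pi}(t)\notin\chi_{\pi}(\gen{\Theta}_{\pi})$.
\end{lemma}
\begin{proof}
Lemma \ref{Lemma:OnePrime}, with $c=m=1$, gives everything except the second claim for countable $D$.  In that case, choose a maximal ideal $\fm$ containing $\pi$ that avoids $\partial\pi$ and the members of $\Theta$ not divisible by $\pi$.  Then $\chi_{\pi}(\gen{\Theta}_{\pi})$ lies in $O:=(D/(\pi))_{\fm}$.  Take $t_0\in\fm-(\pi)$.  The difference $\chi_{\pi}(t_0+\pi)-\chi_{\pi}(t_0)$ is the residue of $\partial\pi/t_0$, which is not in $O$.  So one of $t_0$ and $t_0+\pi$ works.
\end{proof}

We can now solve a congruence with three new primes while creating no unwanted relations.

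\begin{prop}\label{Prop:ThreePrimes}
Let $\Sigma$ and $\Theta$ be as in Lemma \ref{Lemma:OnePrime}, and let $\cA\subseteq\Sigma$ consist of transverse primes.  Let $a,b\in D$ be coprime, where $b$ is a nonempty product of members of $\Sigma$ and is not divisible by the square of any member of $\cA$.  Let $e\in\{0,1,2\}$.  Then there are pairwise nonassociate transverse primes $s,f,h$, associate to no member of $\Sigma$, such that the following hold for all $i,j,l\in\Z$.
\begin{itemize}
\item[\textup{(1)}] $s^ef\equiv ah\pmod{b}$.
\item[\textup{(2)}] If $\pi\in\Sigma-\cA$ and $s^if^jh^l$ is congruent modulo $\pi$ to an element of $\gen{\Theta}_{\pi}$, then $i=ej$ and $l=-j$.  If also $\pi\nmid b$, then $i=j=l=0$.
\item[\textup{(3)}] If $p\in\cA$ and $\chi_p(s^if^jh^l)\in\chi_p(\gen{\Theta}_p)$, then $\chi_p(s^if^jh^l)=0$.
\end{itemize}
\end{prop}
\begin{proof}
We begin with some notation.  If $D$ is uncountable, put $M:=1$, $y:=1$, $b_1:=b$, and $g^{\sharp}:=g$ for $g\in D$.

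If $D$ is countable, let $M$ be the product of the members of $\cA$, and put $b_1:=\operatorname{lcm}(b,M)$.  Adding to $a$ the product of $b$ and the members of $\cA$ not dividing $a$, we may assume that $a$ is coprime to $b_1$.  Each member of $\cA$ is transverse and divides $b_1$ exactly once, so $\partial b_1$ is coprime to $M$.  Let $y$ be $\partial b_1$ plus the product of $M$ and those members of $\Sigma-\cA$ that do not divide $\partial b_1$.  Then $y$ is coprime to $b_1$, and $y\equiv\partial b_1\pmod{M}$.  For $g\in D$, put
\[
g^{\sharp}:=y^2g-b_1(2g\,\partial y+y\,\partial g).
\]
Modulo $M$ we find that $\partial(g^{\sharp})\equiv (y-\partial b_1)(2g\,\partial y+y\,\partial g)\equiv 0$.

In both cases $g^{\sharp}\equiv y^2g\pmod{b_1}$, and $M\mid b_1$.  Apply Lemma \ref{Lemma:OnePrime} four times to choose primes $s,z,f,h$, in this order, with
\[
s\equiv z\equiv 1\pmod{M^2},\qquad f\equiv (az)^{\sharp}\pmod{b_1M},\qquad h\equiv (s^ez)^{\sharp}\pmod{b_1M}.
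\]
In each application, add the primes already chosen to $\Sigma$, and add them, along with $a$ and $y$, to $\Theta$.  The last two residues are coprime to $b_1M$, as the lemma requires.

(1) Both sides are congruent to $y^2s^eaz$ modulo $b$.

(2) If $\pi\nmid b$, then $\pi\nmid b_1M$.  The freeness of $h$, then $f$, then $s$, gives $l=j=i=0$.  If $\pi\mid b$, then
\[
s^if^jh^l\equiv s^{i+el}z^{j+l}a^jy^{2j+2l}\pmod{\pi}.
\]
The freeness of $z$ gives $j+l=0$, and then the freeness of $s$ gives $i+el=0$.

(3) If $D$ is countable, then $M$ divides $\partial s$, $\partial f$, and $\partial h$, so $\chi_p$ vanishes on all three primes.  If $D$ is uncountable, then Lemma \ref{Lemma:OnePrime}(2) shows in turn that $l\chi_p(h)$, $j\chi_p(f)$, and $i\chi_p(s)$ are zero.
\end{proof}

\section{Main construction}\label{Section:Main}

In \cite{DN}, the obstruction is a class coprime to $p$, modulo $p^2$, containing no prime and no unit.  Lemma \ref{Lemma:Dirichlet} shows that a localization of $\Z[x]$ has no such class.  We use the following obstruction instead.  It never needs to compare the norms of unrelated elements.

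\begin{lemma}\label{Lemma:Obstruction}
Let $R$ be a UFD that is not a field.  Suppose that its primes, up to associates, are partitioned into types A, B, and C.  Suppose also that for each prime $\pi$ there is some $t_{\pi}\in R-\pi R$ with the following property.
\begin{itemize}
\item[\textup{(A)}] If $\pi$ has type A, then each element of $t_{\pi}+\pi^2R$ has a prime factor of type C.
\item[\textup{(B)}] If $\pi$ has type B, then each element of $t_{\pi}+\pi R$ has a prime factor of type A or C.
\item[\textup{(C)}] If $\pi$ has type C, then each element of $t_{\pi}+\pi R$ is divisible by a prime of type C or by the square of a prime of type B.
\end{itemize}
Then $R$ has no monotone Euclidean norm to a well-founded partially ordered set.
\end{lemma}
\begin{proof}
Suppose $\varphi$ is such a norm.  Call a nonzero element \emph{heavy} if it is divisible by a prime of type C or by the square of any prime.  Heavy elements exist.  We show that for each heavy $x$ there is a heavy $x'$ with $\varphi(x')<\varphi(x)$, which contradicts well-foundedness.
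\medskip

\emph{Case 1}: $x$ is divisible by $\pi^2$ with $\pi$ of type A, or by $\pi$ of type C.  Since $x\nmid t_{\pi}$, there is some $x'=t_{\pi}-qx$ with $\varphi(x')<\varphi(x)$.  By (A) or (C), it is heavy.
\medskip

\emph{Case 2}: $x=\pi^2c$ with $\pi$ of type B.  Choose $r=t_{\pi}-q\pi$ with $\varphi(r)<\varphi(\pi)$.  Two uses of \eqref{Eq:Monotone} give
\[
\varphi(r^2c)\leq\varphi(\pi rc)\leq\varphi(\pi^2c)=\varphi(x).
\]
By (B), the element $r^2c$ falls under Case 1, which supplies a heavy $x'$ with $\varphi(x')<\varphi(r^2c)$.
\end{proof}

These conditions leave room for a Euclidean norm.  Writing $\cA$, $\cB$, and $\cC$ for the three sets of primes, and $v_{\pi}$ for the $\pi$-adic valuation, we will use
\begin{equation}\label{Eq:Weight}
\omega(x):=2\sum_{\pi\in\cA}v_{\pi}(x)^2+3\sum_{\pi\in\cB}v_{\pi}(x)+7\sum_{\pi\in\cC}v_{\pi}(x).
\end{equation}
When the valuations involved are nonnegative,
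\begin{equation}\label{Eq:Super}
\omega(gx)\geq\omega(g)+\omega(x),\ \text{ with equality if $g$ and $x$ share no prime of $\cA$}.
\end{equation}
The coefficients are chosen so that division can lead from the square of a prime of type A (of weight $8$), to a prime of type C ($7$), to the square of a prime of type B ($6$), to a prime of type A ($2$), and finally to a unit.

Fix a standard ring $D$.  We will sort its primes, a few at a time, into the three types and a fourth set $\cU$ of primes to be inverted.

\begin{definition}\label{Def:Config}
A \emph{configuration} consists of disjoint small sets $\cU,\cA,\cB,\cC$, whose union $\Sigma$ consists of pairwise nonassociate primes of $D$, together with elements $t_{\pi}\in D-(\pi)$ for $\pi\in\cA\cup\cB\cup\cC$, subject to the following conditions.
\begin{itemize}
\item[(a)] If $\pi\in\cA$, then $\pi$ is transverse and $\chi_{\pi}(t_{\pi})\notin\chi_{\pi}(\gen{\cU\cup\cA\cup\cB}_{\pi})$.
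\item[(b)] If $\pi\in\cB$, then $t_{\pi}$ is congruent modulo $\pi$ to no element of $\gen{\cU\cup\cB}_{\pi}$.
\item[(c)] If $\pi\in\cC$, then $t_{\pi}$ is congruent modulo $\pi$ to no element $\gamma\beta$, where $\gamma\in\gen{\cU\cup\cA}_{\pi}$ and $\beta$ is a (possibly empty) product of distinct members of $\cB$.
\end{itemize}
To \emph{extend} a configuration is to enlarge the four sets while keeping the existing $t_{\pi}$.
\end{definition}

A prime is \emph{new} if it is associate to no member of $\Sigma$.  Any new prime $\pi$ may be added to $\cC$.  Indeed, Lemma \ref{Lemma:Room} with $\Theta=\Sigma$ supplies $t_{\pi}$, and the conditions at the other primes are unaffected.  The next lemma supplies remainders.

\begin{lemma}\label{Lemma:Extension}
Suppose a configuration is given.  Let $a,b\in D$ be coprime, with $b$ a nonempty product of members of $\cA\cup\cB\cup\cC$.  The configuration can be extended by finitely many primes so that $D[\cU^{-1}]$ contains an element $r\equiv a\pmod{b}$ with $\omega(r)<\omega(b)$, where $r$ is a product of integer powers of the added primes.
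\end{lemma}
\begin{proof}
If $\omega(b)\geq 8$, use Lemma \ref{Lemma:OnePrime} to choose a new prime $r\equiv a\pmod{b}$, and add it to $\cC$.  Then $\omega(r)=7$.

Now assume $\omega(b)\leq 7$.  The square of a member of $\cA$ cannot divide $b$, and exactly one of the following holds.  We define $e$ accordingly.
\begin{itemize}
\item $b$ is a product of distinct members of $\cA$.  Put $e:=0$.
\item $b$ has a factor in $\cB$ and none in $\cC$.  Put $e:=1$.
\item $b\in\cC$.  Put $e:=2$.
\end{itemize}
Apply Proposition \ref{Prop:ThreePrimes}, with $\Theta$ consisting of $\Sigma$ and all the $t_{\pi}$.  Add $f$ and $h$ to $\cU$.  Discard $s$ if $e=0$, add it to $\cA$ if $e=1$, and add it to $\cB$ if $e=2$.  When $s$ is added, choose $t_s$ by Lemma \ref{Lemma:Room}, taking $\Theta$ there to be the enlarged $\Sigma$.

Put $r:=s^ef/h$, so that $r\equiv a\pmod{b}$.  In the three cases $\omega(r)$ equals $0$, $2$, and $6$, while $\omega(b)$ is at least $2$, $3$, and $7$.  It remains to check the conditions at the old primes $\pi$.

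Suppose (a) fails.  Then $\chi_{\pi}(t_{\pi})=\chi_{\pi}(\gamma s^if^jh^l)$, with $\gamma$ in the old group $\gen{\cU\cup\cA\cup\cB}_{\pi}$.  Proposition \ref{Prop:ThreePrimes}(3) gives $\chi_{\pi}(s^if^jh^l)=0$, so (a) had already failed, a contradiction.

Suppose (b) or (c) fails.  Then $t_{\pi}\equiv\delta s^if^jh^l\pmod{\pi}$, where $\delta$ is one of the elements to which the old condition forbids $t_{\pi}$ to be congruent.  It suffices to show that $i=j=l=0$.  Proposition \ref{Prop:ThreePrimes}(2) gives this when $\pi\nmid b$.  When $\pi\mid b$, it gives $i=ej$ and $l=-j$, and there are two possibilities.  If $\pi\in\cB$, then $e=1$ and $s\in\cA$.  Condition (b) does not involve $\cA$, so $i=0$.  If $\pi\in\cC$, then $e=2$ and $s\in\cB$.  Condition (c) only allows $i\in\{0,1\}$, and $i=2j$ is even.  Either way $i=j=l=0$.
\end{proof}

We now carry out the recursion.  Index the triples $(a,b,g)$ of nonzero elements of $D$ by the ordinals less than the cardinal $|D|$.  At the stage belonging to $(a,b,g)$, begin with the union of the earlier configurations (empty at the first stage).  Each stage adds only finitely many primes, so this union is small.  A failure of (a), (b), or (c) involves only finitely many primes, so the union is a configuration.  Next, add the new prime factors of $abg$ to $\cC$, one at a time.  Finally, if $a$ and $b$ satisfy the hypotheses of Lemma \ref{Lemma:Extension}, apply that lemma.

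From now on, $\cU,\cA,\cB,\cC$ denote the unions over all stages.  They still satisfy (a), (b), and (c), and every prime of $D$ is associate to exactly one of their members.  Put
\[
R:=D[\cU^{-1}].
\]
This is a UFD whose primes, up to associates, are the members of $\cA\cup\cB\cup\cC$.  It is not a field, because the first prime added goes into $\cC$.

\begin{cor}\label{Cor:NoNorm}
The ring $R$ has no monotone Euclidean norm.
\end{cor}
\begin{proof}
We check the hypotheses of Lemma \ref{Lemma:Obstruction}.  Let $r\in R-\pi R$.  If $r$ has no factor in $\cC$, then $r\in\gen{\cU\cup\cA\cup\cB}_{\pi}$.  As $\chi_{\pi}$ depends only on residues modulo $\pi^2$, condition (a) gives (A).  If $r$ has no factor in $\cA\cup\cC$, then $r\in\gen{\cU\cup\cB}_{\pi}$, so (b) gives (B).  If $r$ has no factor in $\cC$ and no repeated factor in $\cB$, then $r$ has the form $\gamma\beta$ in (c), which gives (C).
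\end{proof}

Together with Lemma \ref{Lemma:Standard}, the next result completes the proof of Theorem \ref{Thm:Main}.

\begin{thm}
The function $\omega\colon R-\{0\}\to\N$ is a Euclidean norm.
\end{thm}
\begin{proof}
Let $a_0,b_0\in R$ with $b_0\neq 0$ and $b_0\nmid a_0$.  Multiplication by units does not change $\omega$.  So we may assume that $a_0=ga$ and $b_0=gb$, where $a$, $b$, and $g$ are products of members of $\cA\cup\cB\cup\cC$, and $a$ and $b$ are coprime.  The product $b$ is nonempty.

At the stage belonging to $(a,b,g)$, Lemma \ref{Lemma:Extension} produced some $r\in a+bR$ with $\omega(r)<\omega(b)$.  The prime factors of $g$ had been sorted before the primes in $r$ were chosen, so $g$ and $r$ are coprime.  Now $gr\in a_0+b_0R$, and \eqref{Eq:Super} gives
\[
\omega(gr)=\omega(g)+\omega(r)<\omega(g)+\omega(b)\leq\omega(b_0).\qedhere
\]
\end{proof}

\section{Algebraic numbers}\label{Section:Algebraic}

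To prove Theorem \ref{Thm:Algebraic}, we realize the same obstruction in a tower of number fields.  The units are now controlled by characters rather than by freeness.

All number fields in this section are totally complex subfields of $\overline{\Q}$, and a \emph{prime} is a nonzero prime ideal of the ring of integers.  A prime that is inert in an extension keeps its name there.  A \emph{character} is a Hecke character of finite order, evaluated on fractional ideals prime to its conductor; we write $\psi(x)$ for its value on $(x)$.

Suppose $K'/K$ is unramified at $\pi$.  The local norm then maps the unit group, and each higher unit group, onto its counterpart.  Hence $\psi$ and $\psi\circ\Nm_{K'/K}$ have the same conductor exponent at $\pi$.

We use the Grunwald--Wang theorem in the following form \cite[Chapter X, Theorem 5]{AT}.  If $m$ is an odd prime, then local characters of order dividing $m$, prescribed at finitely many primes, are the components of a global character of order dividing $m$.

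\begin{lemma}\label{Lemma:Character}
Let $\Sigma$ be a finite set of primes of $K$, let $\pi\in\Sigma$, and let $N$ be a positive even integer.  There is an extension $K'/K$ of degree prime to $N$, in which all members of $\Sigma$ are inert, and a character $\psi$ of $K'$ of prime order $m\nmid N$ that has conductor $\pi$ and is trivial on $\Sigma-\{\pi\}$.  If $\pi\nmid N$, then the same is true with conductor $\pi^2$.
\end{lemma}
\begin{proof}
We first find a local character at $\pi$ of prime order $m\nmid N$ with the required conductor.  For conductor $\pi^2$, let $m$ be the residue characteristic, and take a character of order $m$ of the units modulo $\pi^2$.

For conductor $\pi$, let $q$ be the size of the residue field, let $d>N$ be a prime number, and let $m$ be a prime factor of $(q^d-1)/(q-1)$.  Either $m=d$ or $q$ has order $d$ modulo $m$, so $m>N$.  Using Grunwald--Wang, replace $K$ by a cyclic extension of degree $d$ in which all of $\Sigma$ is inert.  The units modulo $\pi$ now have a character of order $m$.  In both cases, extend the local character by making it trivial on a uniformizer.

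Choose a global character $\chi$ of order $m$ with this component at $\pi$, and with trivial components on $\Sigma-\{\pi\}$.  Let $T$ be the finite set of primes other than $\pi$ where $\chi$ ramifies.  Choose a second character of order $m$ whose components are unramified of order $m$ on $\Sigma$, and agree with those of $\chi$ on $T$.  Let $K'/K$ be the corresponding cyclic extension, and put $\psi:=\chi\circ\Nm_{K'/K}$.  At primes in $T$, the local norms lie in the kernel of $\chi$.  Hence $\psi$ ramifies only at $\pi$, and it has all the stated properties.
\end{proof}

At each stage of the construction we have a number field $K$, and disjoint finite sets of primes $\cU,\cA,\cB,\cC,\cJ$ with union $\Sigma$.  The members of $\Sigma$ will be inert in all later fields.  The members of $\Sigma-\cU$ are called \emph{kept}.  Both $\cC$ and $\cJ$ will have type C, with $\cJ$ receiving the primes that we do not get to choose.  Redefine $\omega$ by adding $8\sum_{\pi\in\cJ}v_{\pi}$ to \eqref{Eq:Weight}.  It is defined on ideals as well, and \eqref{Eq:Super} still holds.

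Each kept prime $\pi$ carries an algebraic integer $t_{\pi}\in K$ prime to $\pi$, and a character $\psi_{\pi}$ of odd prime order $m_{\pi}$.  The conductor $\ff_{\pi}$ of $\psi_{\pi}$ is $\pi^2$ if $\pi\in\cA$, and is $\pi$ otherwise.  We require that $m_{\pi}=3$ exactly when $\pi\in\cC$, that $\psi_{\pi}(t_{\pi})\neq 1$, and that the following hold.
\begin{itemize}
\item[(i)] If $\pi\in\cA\cup\cJ$, then $\psi_{\pi}$ is trivial on $(\cU\cup\cA\cup\cB)-\{\pi\}$.
\item[(ii)] If $\pi\in\cB$, then $\psi_{\pi}$ is trivial on $(\cU\cup\cB)-\{\pi\}$.
\item[(iii)] If $\pi\in\cC$, then $\psi_{\pi}$ is trivial on $\cU\cup\cA\cup\cB$ except at one prime $c_{\pi}\in\cB$, and $\psi_{\pi}(t_{\pi})=\psi_{\pi}(c_{\pi})^2$.
\end{itemize}
We start with $K=\Q(\sqrt{-3})$, with $\cU=\{(\sqrt{-3})\}$, and with no kept primes.

Let $N$ be $6$ times the product of the current orders $m_{\pi}$.  Suppose we pass to an extension of degree prime to $N$ in which $\Sigma$ is inert, and compose each $\psi_{\pi}$ with the norm.  The values on old ideals are raised to that degree, so all the requirements persist.

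Consequently, after placing primes in $\cB$ or $\cJ$ consistently with the existing characters, we may \emph{equip} them one at a time.  That is, we apply Lemma \ref{Lemma:Character} to obtain $\psi_{\pi}$, and we choose $t_{\pi}$ with $\psi_{\pi}(t_{\pi})\neq 1$, which is possible because $\psi_{\pi}$ is ramified.  The same applies to a single prime placed in $\cA$, provided that it does not divide $N$.

Primes will be chosen by the following principle.  Let $\fb$ be a product of kept primes, and let $\xi$ be a ray class modulo $\fb$.
\begin{equation}\label{Eq:Choice}
\begin{minipage}{0.85\textwidth}
The class $\xi$ contains infinitely many primes on which the characters $\psi_{\pi}$ with $\ff_{\pi}\nmid\fb$ take any prescribed values in their images.
\end{minipage}
\end{equation}
To see this, take an ideal in $\xi$ prime to $\Sigma$, and multiply it by $(x)$, where $x\equiv 1\pmod{\fb}$ is prime to $\Sigma$.  If $\ff_{\pi}\nmid\fb$, then $\psi_{\pi}(x)$ can be nontrivial, so it can take any value in its image.  It depends only on $x$ modulo $\ff_{\pi}$, so these values can be chosen independently.  Now apply Dirichlet's theorem for ray classes modulo $\fb\prod_{\pi}\ff_{\pi}$.

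\begin{lemma}\label{Lemma:Ray}
Let $\fb$ be a nonempty product of kept primes, and let $\xi$ be a ray class of $K$ modulo $\fb$.  We can pass to a further stage so that $\xi$ contains an ideal $\fr\fu$ of $K$, where $\fu\in\cU$, and $\fr$ is a product of kept primes with $\omega(\fr)<\omega(\fb)$.  Moreover, $\fr$ is divisible by no old member of $\cA$.
\end{lemma}
\begin{proof}
We first choose $\fr$ prime to $\fb$, such that $\psi_{\pi}(\fr)=\psi_{\pi}(\xi)$ whenever $\ff_{\pi}\mid\fb$.  There are four cases.
\medskip

\emph{Case 1}: $\fb$ is a product of distinct members of $\cA$.  No conductor divides $\fb$, so take $\fr:=(1)$.
\medskip

\emph{Case 2}: $\omega(\fb)\leq 7$, and $\fb$ has a factor in $\cB$.  The conductors dividing $\fb$ all belong to members of $\cB$.  By \eqref{Eq:Choice} with trivial modulus, there is a prime $\fr\notin\Sigma$, not dividing $N$, on which these characters take the required values and all the others are trivial.  Place $\fr$ in $\cA$.  Then $\omega(\fr)=2<3\leq\omega(\fb)$.
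\medskip

\emph{Case 3}: $\fb=\pi\in\cC$.  Take $\fr:=c_{\pi}^j$ for the appropriate $j\in\{0,1,2\}$.  Then $\omega(\fr)\leq 6<7$.
\medskip

\emph{Case 4}: $\omega(\fb)\geq 8$.  For $\pi\in\cA\cup\cB$ we have $m_{\pi}\neq 3$, so $x\mapsto\psi_{\pi}(x)$ takes all its values on cubes of local units at $\pi$.  By Dirichlet's theorem, with congruences modulo high powers of the members of $\Sigma$, there is thus an element $\alpha$ that generates a prime $\fr\notin\Sigma$, has the required character values, and is a local cube at each member of $\cU\cup\cA\cup\cB$.

The field $K$ contains the cube roots of unity, and its only prime over $3$ lies in $\cU$.  Hence $K(\sqrt[3]{\alpha})/K$ corresponds to a character $\psi_{\fr}$ of order $3$ and conductor $\fr$ that is trivial on $\cU\cup\cA\cup\cB$.  Place $\fr$ in $\cC$, so that $\omega(\fr)=7$.  By the argument for \eqref{Eq:Choice}, there is a prime $c_{\fr}\notin\Sigma$ on which $\psi_{\fr}$ is nontrivial and all the other characters are trivial.  Place it in $\cB$, and choose $t_{\fr}$ as in (iii).
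\medskip

In every case, the characters whose conductors divide $\fb$ are trivial on $\xi\fr^{-1}$.  By \eqref{Eq:Choice}, this class contains a prime $\fu\notin\Sigma$ on which all existing characters are trivial.  Place $\fu$ in $\cU$.  Finally, equip the prime that was placed in $\cA$ in Case 2, or in $\cB$ in Case 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Algebraic}]
List the pairs $(a,b)$ of nonzero algebraic numbers in a sequence in which each pair occurs infinitely often.  At the step belonging to $(a,b)$, do nothing unless $a,b\in K$.  If $a,b\in K$, then take all primes outside $\Sigma$ that occur in $(a)$ or $(b)$, place them in $\cJ$, and equip them.

Suppose further that $a$ and $b$ have nonnegative valuation at all kept primes, while $a/b$ does not.  Taking products over the kept primes, put
\[
\fg:=\prod_{\pi}\pi^{\min(v_{\pi}(a),v_{\pi}(b))},\qquad \fb:=\fg^{-1}\prod_{\pi}\pi^{v_{\pi}(b)}.
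\]
The ideal $\fb$ is nontrivial, and $(a)\fg^{-1}$ is prime to it.  Apply Lemma \ref{Lemma:Ray} to the ray class of $(a)\fg^{-1}$.  We obtain an element $x$ with $(ax)=\fg\fr\fu$, and with $v_{\pi}(x-1)\geq v_{\pi}(\fb)$ for each $\pi\mid\fb$.  Record the element $r:=ax$.

Let $L$ be the union of the fields constructed.  Each prime ever placed in $\Sigma$ is inert from then on, so it defines a $\Z$-valued valuation on $L$.  Each nonzero element of $L$ eventually factors into members of $\Sigma$, and it keeps that factorization.  Put
\[
R:=\{y\in L : v_{\pi}(y)\geq 0\text{ for every kept prime }\pi\}.
\]
This ring contains the algebraic integers of $L$, so its fraction field is $L$.  It is not a field, since the first prime added after the start goes into $\cJ$.

Let $a,b\in R$ with $b\neq 0$ and $b\nmid a$, and let $r\in R$ be an element recorded for this pair.  If $\pi\mid\fb$, then $v_{\pi}(r-a)\geq v_{\pi}(\fg)+v_{\pi}(\fb)=v_{\pi}(b)$.  At any other kept prime, both $r$ and $a$ have valuation at least $v_{\pi}(\fg)=v_{\pi}(b)$.  Hence $r\in a+bR$.  The ideals $\fg$ and $\fr$ share no member of $\cA$, so
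\[
\omega(r)=\omega(\fg)+\omega(\fr)<\omega(\fg)+\omega(\fb)\leq\omega(b).
\]
Thus $R$ is a Euclidean domain.

In particular $R$ is a PID, so the valuation ring of each kept prime is the localization of $R$ at a prime element.  Every prime element arises in this way, being a nonunit.  We may therefore identify the primes of $R$, up to associates, with the kept primes.  Give types A, B, and C to the members of $\cA$, $\cB$, and $\cC\cup\cJ$, respectively.

Let $y\in R$ be congruent to $t_{\pi}$ modulo $\ff_{\pi}$.  At a stage where $y\in K$ and $(y)$ factors over $\Sigma$, we have $\psi_{\pi}(y)=\psi_{\pi}(t_{\pi})\neq 1$.  If $\pi\in\cA\cup\cJ$, then (i) shows that $y$ has a factor of type C.  If $\pi\in\cB$, then (ii) shows that $y$ has a factor of type A or C.  If $\pi\in\cC$ and $y$ has no factor of type C, then (iii) gives $v_{c_{\pi}}(y)\equiv 2\pmod{3}$, so $c_{\pi}^2\mid y$.  Lemma \ref{Lemma:Obstruction} now applies.
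\end{proof}

\section{Sharpness considerations}\label{Section:Sharp}

Neither of the two assumptions on the order can simply be omitted.  Without compatibility, every Euclidean domain has a multiplicative norm, by \cite[Proposition 1.2]{DN}.  Without well-foundedness, every PID with infinitely many primes has the multiplicative ``norm'' $2^{-\Omega(x)}$, where $\Omega$ counts prime factors with multiplicity.  Indeed, each class modulo $b$ contains elements divisible by a high power of a prime not dividing $b$.

For polynomial rings the number of variables is also optimal.  Each nonzero element of a localization of $\Z$ or $k[x]$ is a unit times a product $b$ of primes that were not inverted.  Sending the element to $|b|$, or to $2^{\deg b}$, gives a multiplicative Euclidean norm.  So $\Z[x_1,\ldots,x_n]$ has a localization as in Theorem \ref{Thm:Main} exactly when $n\geq 1$, and $k[x_1,\ldots,x_n]$ has one exactly when $n\geq 2$.

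A finitely generated domain of dimension at most one is a finite field, or its fraction field is global.  The following consequence of known results shows that the bound in Theorem \ref{Thm:Main}(1) is optimal, subject to GRH in characteristic zero.

\begin{prop}\label{Prop:Global}
Let $R$ be a Euclidean domain whose fraction field $K$ is global.  If $K$ is a number field, assume GRH for Dedekind zeta functions.  Then $R$ has a multiplicative Euclidean norm to the positive integers.
\end{prop}
\begin{proof}
We may assume $R\neq K$.  Being a PID, $R$ is the ring of $S$-integers for a nonempty, possibly infinite, set $S$ of places that includes the archimedean ones.

Suppose $|S|\geq 2$.  Lenstra \cite[Theorem 9.1]{Lenstra} proved, under GRH for number fields and unconditionally for function fields, that such a PID has the Euclidean norm
\[
\theta(x)=\sum_{\pi\notin S}n_{\pi}v_{\pi}(x).
\]
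Here $n_{\pi}=1$ if $R^{\times}$ maps onto the multiplicative group of the residue field at $\pi$, and $n_{\pi}=2$ otherwise.  The norm $2^{\theta}$ is multiplicative.

Suppose $|S|=1$.  In characteristic zero, $R$ is $\Z$ or the ring of integers of an imaginary quadratic field.  By Motzkin \cite{Motzkin}, such a ring is Euclidean only if it is Euclidean for the absolute value of the field norm.  In positive characteristic, $R^{\times}=\F_q^{\times}$, where $\F_q$ is the field of constants.  If $\pi$ is a nonzero nonunit of least norm, then each class modulo $\pi$ contains zero or a unit, so $R/(\pi)=\F_q$.  The divisor of zeros of $\pi$ thus has degree one.  Hence $K=\F_q(\pi)$ and $R=\F_q[\pi]$, and $2^{\deg}$ is a multiplicative norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Classification}]
If $K$ is neither finite nor global, then it is the fraction field of a finitely generated domain of dimension at least two, and Theorem \ref{Thm:Main} applies.  If $K$ is finite, then its subrings are fields.  If $K$ is global, then Proposition \ref{Prop:Global} applies.
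\end{proof}

\end{document}
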